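\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Qa}{\Q^{\mathrm{ac}}}
\newcommand{\Qpa}{\Q_p^{\mathrm{ac}}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathscr{B}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
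\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sq}{sq}

\title{Periodic trajectories, finite fields, and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short proofs of two theorems of Yi Liu about uniform
lattices in $\PSL(2,\CC)$ with isomorphic profinite completions. One pairs
up their Zariski dense algebraic representations, preserving invariant trace
fields and invariant quaternion algebras. The other says that the lattices
themselves share these invariants, as well as covolume and arithmeticity.
Liu's proof of the latter assumes a conjecture on $p$--adic regulators.
The proof given here is unconditional.
\end{abstract}

\maketitle

\section{Introduction}

A lattice $\Gamma$ in $\PSL(2,\CC)$ has many finite quotients. Their inverse
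limit is the \emph{profinite completion} $\widehat\Gamma$. By Mostow rigidity,
the geometric and arithmetic invariants of the lattice can be recovered from
the abstract group $\Gamma$, and one would like to recover them from
$\widehat\Gamma$.

M.~R.~Bridson, D.~B.~McReynolds, A.~W.~Reid, and R.~Spitler \cite{BMRS} show
that certain arithmetic lattices are determined by their completions among
all finitely generated residually finite groups. Y.~Liu \cite{Liu_almost}
shows that only finitely many finite-volume hyperbolic $3$--manifolds share a
completion. The following are the main theorems of his subsequent paper
\cite{Liu_volume}, where the first is proved under the assumption that
$p$--adic Borel regulators are injective.

\begin{theorem}\label{vol_EZ}
Two uniform lattices in $\PSL(2,\CC)$ with isomorphic profinite completions
have equal covolume, and if one is arithmetic, so is the other. Up to complex
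conjugation of one lattice, they have the same invariant trace field and
conjugate invariant quaternion algebras.
\end{theorem}

\begin{theorem}\label{rep_EZ}
An isomorphism between the profinite completions of two uniform lattices in
$\PSL(2,\CC)$ determines a bijection between their conjugacy classes of
Zariski dense $\PSL(2,\Qa)$--representations. The bijection preserves the
invariant trace field and the conjugacy class of the invariant quaternion
algebra.
\end{theorem}

Here $\Qa$ is the field of algebraic numbers. See Section \ref{Sec-main} for
the precise statements. The proviso about complex conjugation is left
implicit in \cite{Liu_volume}, but it is needed: the Weeks manifold and its
mirror image have distinct cubic subfields of $\CC$ as invariant trace fields.

More has become known recently. L.~Hanany \cite{Hanany} sharpens a key step of
\cite{Liu_volume}, as recalled below. X.~Xu \cite{Xu} proves that lattices in
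$\PSL(2,\CC)$ are profinitely rigid among themselves and that
$\mathrm{Out}(\widehat\Gamma)\cong\mathrm{Out}(\Gamma)$, which implies both
theorems. See also Y.~Hou \cite{Hou} and the machine-generated draft
\cite{Draft}. So the statements above are not new. Our purpose is to prove
them simply, using no result from these works or from \cite{Liu_volume}.

\subsection*{Ingredients}
We keep Liu's overall plan: pass to fibered covers, compare characters on
periodic trajectories, compare quaternion algebras place by place, and compare
fundamental classes in $K_3$. We also keep his starting point, a theorem from
\cite{Liu_almost} which aligns the two fibrations up to a unit
$\mu\in\Zh^\times$ (Theorem \ref{aligned}). Nothing else is quoted from that
paper. Two lemmas account for the simplification.

The first is a local-global principle for profinite multiples in $K_1$ and
$K_3$ of a number ring (Lemma \ref{local_global}). Liu obtains $\mu^2=1$ from
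Alexander polynomials, Mahler's $p$--adic transcendence theorem, and his
solution of McMullen's conjecture \cite{Liu_vhsr}. Hanany builds on this to
obtain $\mu=\pm1$. We get $\mu=\pm1$ directly from the $K_1$ case of the
lemma, because a group has only finitely many rigid representations. The $K_3$
case lets us compare fundamental classes over finite fields. It removes the
regulator conjecture and the locally analytic cohomology of
\cite{Liu_volume}. It also determines the profinite ratio of the fundamental
classes, for which Liu uses virtual domination.

The second lemma provides a semigroup of periodic trajectories that maps onto
every finite quotient (Lemma \ref{semigroup}). It replaces the Markov
partitions and the inductions on words in \cite{Liu_volume}. Density makes
the trajectories determine representations, so that trace fields can be
compared by Galois theory. The semigroup property settles the real places.

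Several ideas are borrowed. Detecting trajectories by Lefschetz numbers and
conjugacy separability is due to Liu \cite{Liu_almost}; our version needs no
twisted torsion. Transporting bounded $p$--adic representations, and
controlling them by rigidity, comes from \cite{BMRS}. Lemma \ref{semigroup}
is a closing argument, related to the Chebotarev theorem for flows \cite{PP}.
Lemma \ref{local_global} uses the Kummer--Chebotarev method of the support
problem \cite{CS,BGK}; compare \cite{CGZ}. Specialization of Bloch classes
appears in \cite{Draft}, and we claim no priority for approaching volume in
that way.

\subsection*{Organization}
Sections \ref{Sec-prelim_I} and \ref{Sec-prelim_II} state the quoted results.
Sections \ref{Sec-traj} and \ref{Sec-multiples} prove the two lemmas. Sections
\ref{Sec-match}, \ref{Sec-rep}, and \ref{Sec-vol} compare trajectories,
representations, and volumes, in this order. Section \ref{Sec-main} concludes
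the proofs.

\section{Preliminary I}\label{Sec-prelim_I}
In this section, we fix notation and recall facts about rigidity and
K-theory.

We regard $\GG=\PSL(2)$ as an algebraic subgroup of $\SL(3)$ through the
adjoint representation. Thus a representation $\rho$ in $\GG$ is
$3$--dimensional, and $\chi_\rho$ denotes its character. The letter $F$
stands for an algebraically closed field of characteristic $0$. We take
$\Qa\subset\CC$. The letter $\iota$ stands for a field embedding
$\Qa\to\Qpa$, and \emph{almost all $\iota$} means all of them, with finitely
many primes $p$ excluded.

\subsection{Rigidity and volume}
Any uniform lattice in $\GG(\CC)$ can be conjugated into $\GG(\Qa)$
\cite[Chapter 3]{MR}. Let $M=\Hyp^3/\pi$ be an oriented closed hyperbolic
$3$--manifold. For $\rho\colon\pi\to\GG(\CC)$, one defines $\Vol(M,\rho)$ by
pulling back the volume form along a $\rho$--equivariant map
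$\Hyp^3\to\Hyp^3$ and integrating over $M$.

\begin{theorem}\label{rigidity}\
\begin{enumerate}
\item The inclusion $\rho\colon\pi\to\GG(\CC)$ satisfies $H^1(\pi;\rho)=0$.
\item If $\sigma\colon\pi\to\GG(F)$ satisfies $H^1(\pi;\sigma)=0$, then its
conjugacy class is open and dense in an irreducible component of the variety
$\Hom(\pi,\GG)$.
\item Every $\rho\colon\pi\to\GG(\CC)$ satisfies $|\Vol(M,\rho)|\le\Vol(M)$.
Equality holds exactly when $\rho$ is conjugate to the inclusion or to its
complex conjugate.
\item There is a homomorphism $H_3(\SL(\CC);\Z)\to\R$, where $\SL$ denotes the
stable special linear group, that sends $\rho_*[M]$ to $\Vol(M,\rho)$ for all
$M$ and $\rho$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Weil's local rigidity; see \cite{Weil} and
\cite[Chapters VI, VII]{Raghunathan}. Part (3) is volume rigidity
\cite[Theorem 6.1]{Dunfield} together with Mostow rigidity. The homomorphism
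in (4) is a multiple of the Borel class; see \cite{BBI}.

\subsection{K-theory of number rings}
By a \emph{number ring} we mean $R=O_K[1/d]$, where $K$ is a number field and
$d$ is a positive integer. Its residue fields are denoted by $\F_v$. The groups
$K_1(R)=R^\times$ and $K_3(R)$ are finitely generated, and
$K_1(\F_v)=\F_v^\times$ and $K_3(\F_v)$ are finite. The Hurewicz maps
\begin{equation}\label{Hurewicz}
K_3(R)\twoheadrightarrow H_3(\SL(R);\Z),\qquad
K_3(\F_v)\xrightarrow{\ \cong\ }H_3(\SL(\F_v);\Z)
\end{equation}
are surjective and bijective, respectively, because $B\SL(R)^+$ is simply
connected and $B\SL(\F_v)^+$ is $2$--connected. See \cite{Weibel} for these
facts.

Let $j\in\{1,2\}$. For commutative rings $E$ containing $1/n$, there are
homomorphisms $K_{2j-1}(E)\to H^1_{\mathrm{et}}(E;\Z/n(j))$, natural in $E$
and compatible as $n$ varies. They are the Kummer map for $j=1$, and the
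\'etale Chern class \cite{Soule} for $j=2$.

\begin{theorem}\label{Chern}
For $j\in\{1,2\}$, the resulting map
$K_{2j-1}(R)\otimes\Zh\to H^1(K;\Zh(j))$ to continuous Galois cohomology has
finite kernel.
\end{theorem}

For $j=1$ this is Kummer theory. For $j=2$ it is due to Levine \cite{Levine}
and Merkurjev--Suslin \cite{MS}. They work with the indecomposable quotient of
$K_3(K)$, which differs from $K_3(R)$ by a finite group.

\section{Preliminary II}\label{Sec-prelim_II}
In this section, we recall the arithmetic invariants and the structure of
fibered hyperbolic $3$--manifolds.

\subsection{Quaternion algebras}
Our reference is \cite[Chapters 2 and 3]{MR}. Define
$\sq\colon\GG\to\SL(2)$ by $\sq(\pm X)=X^2$. Let $\Gamma$ be finitely
generated and let $\rho\colon\Gamma\to\GG(\Qa)$ be Zariski dense. Consider the
group generated by $\sq(\rho(\Gamma))$. Its traces generate a number field
$k(\rho)$, the \emph{invariant trace field}. Its $k(\rho)$--span in
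$\Mat(2,\Qa)$ is the \emph{invariant quaternion algebra} $\BB(\rho)$. The
invariants of a lattice are those of its inclusion. Note that
\begin{equation}\label{chi_sq}
\chi_\rho(g)=\tr\sq(\rho(g))+1.
\end{equation}

A quaternion algebra over a number field is determined by the places where it
ramifies. At such a place, the norm one elements of the completed algebra form
a compact group. A lattice is arithmetic if and only if its invariant trace
field has exactly one complex place, its invariant quaternion algebra ramifies
at all real places, and its traces are algebraic integers
\cite[Theorem 8.3.2]{MR}.

\subsection{Fibered manifolds}
Every closed hyperbolic $3$--manifold has a finite cover that fibers over the
circle \cite{Agol}. Let $\pi$ be the group of an orientable closed fibered
hyperbolic $3$--manifold, with primitive fibered class $\phi\colon\pi\to\Z$,
fiber $S$, and $\Sigma=\ker\phi=\pi_1(S)$. The kernel of the extension
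$\phi\colon\widehat\pi\to\Zh$ is $\widehat\Sigma$. The group $\pi$ is
\emph{good}: it has the same cohomology as $\widehat\pi$ with finite
coefficients \cite[I.2.6]{Serre}. It is also \emph{conjugacy separable}:
non-conjugate elements remain non-conjugate in some finite quotient \cite{HWZ}.

The monodromy $f$ may be taken pseudo-Anosov, with stretch factor $\lambda>1$.
We identify $\pi$ with the group of all lifts of powers of $f$ to the
universal cover $\widetilde S$, so that $g$ lifts $f^{\phi(g)}$. In the
singular flat structure, $g$ is locally affine with linear part
$\pm\mathrm{diag}(\lambda^{\phi(g)},\lambda^{-\phi(g)})$. We call $g$ a
\emph{trajectory element} if $\phi(g)>0$ and $g$ fixes a point of
$\widetilde S$. These elements represent the periodic trajectories of the
suspension flow. We use three standard facts \cite{FLP,JG}.
\begin{itemize}
\item A trajectory element has exactly one fixed point in $\widetilde S$, and
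its index is nonzero.
\item For each $m>0$, the map $f^m$ has finitely many fixed points. Hence the
trajectory elements with $\phi(g)=m$ form finitely many conjugacy classes.
\item Pseudo-Anosov automorphisms are topologically mixing.
\end{itemize}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Liu_almost}}]\label{aligned}
Let $\Psi\colon\widehat\pi_A\to\widehat\pi_B$ be an isomorphism between the
completions of two orientable closed hyperbolic $3$--manifold groups. For any
primitive fibered class $\phi_A$, there are a primitive fibered class $\phi_B$
and a unit $\mu\in\Zh^\times$ with $\phi_B\circ\Psi=\mu\phi_A$.
\end{theorem}

\section{Periodic trajectories and characters}\label{Sec-traj}
In this section, we show that trajectory elements are plentiful enough to
determine representations. Let $\pi$, $\phi$, $\Sigma$ be as above.

\begin{lemma}\label{semigroup}
There is a subsemigroup $P\subset\pi$ of trajectory elements that maps onto
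every finite quotient of $\pi$.
\end{lemma}

\begin{proof}
After rescaling, $\widetilde S$ contains a flat square $D=[-1,1]^2$ with
horizontal and vertical sides and without singular points. Let $P$ consist of
those $g$ with $\phi(g)>0$ that map some vertical strip $I_g\times[-1,1]$ of
$D$ onto a horizontal strip $[-1,1]\times J_g$ of $D$. On its strip, $g$ is a
product of affine bijections $I_g\to[-1,1]$ and $[-1,1]\to J_g$, so it has a
fixed point. For $g,h\in P$, the product $gh$ maps the vertical strip
$h^{-1}(I_g\times J_h)$ onto the horizontal strip $g(I_g\times J_h)$. Thus $P$
is a semigroup of trajectory elements.

Put $D_0=(-\frac12,\frac12)^2$. If $\lambda^{\phi(g)}\ge3$, and $gz\in D_0$
for some $z\in D_0$, then $g\in P$. Indeed, near $z$ the map $g$ agrees with
an affine map $a$ of $\R^2$. Let
$V=a^{-1}([-1,1]\times\R)\cap(\R\times[-1,1])$. Since
$\frac32\lambda^{-\phi(g)}\le\frac12$, the set $V$ is a vertical strip of $D$,
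and $a(V)$ is a horizontal strip of $D$. By continuation from $z$, we have
$g=a$ on $V$.

Now let $\pi'$ be a normal subgroup of finite index, and let $\gamma\in\pi$.
Choose $t\in\pi'$ with $\phi(t)>0$. It acts on the closed surface
$\widetilde S/(\Sigma\cap\pi')$ as a pseudo-Anosov automorphism. By mixing, for
every large $n$ there is $s\in\Sigma\cap\pi'$ such that $st^n\gamma D_0$ meets
$D_0$. For large $n$, therefore, $st^n\gamma\in P\cap\pi'\gamma$.
\end{proof}

\begin{lemma}\label{determined}
Let $\Gamma$ contain $\pi$ as a normal subgroup of finite index, and let
$\sigma\colon\Gamma\to\GG(F)$ be Zariski dense. Then $\sigma(P)$ is Zariski
dense. Any $\sigma'\colon\Gamma\to\GG(F)$ with $\chi_{\sigma'}=\chi_\sigma$ on
$P$ is conjugate to $\sigma$ in $\GG(F)$.
\end{lemma}

\begin{proof}
For any matrix representation $\theta$ of $\pi$ over $F$, a polynomial $u$
that vanishes on $\theta(P)$ vanishes on $\theta(\pi)$. To see this, take a
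finitely generated subring of $F$ containing the entries of $\theta(\pi)$ and
the coefficients of $u$. If $u(\theta(g))\neq0$, this value stays nonzero in
some finite quotient of the ring. But $\theta(g)$ has the same reduction as
some element of $\theta(P)$, a contradiction.

As $\GG$ is connected, $\sigma(\pi)$ is Zariski dense, so taking
$\theta=\sigma$ proves the first assertion. Taking
$\theta=\sigma\oplus\sigma'$ gives $\chi_{\sigma'}=\chi_\sigma$ on $\pi$. Since
$\sigma|_\pi$ is irreducible, some matrix in $\GL(3,F)$ conjugates it to
$\sigma'|_\pi$. This matrix normalizes $\GG$, so it is a scalar multiple of an
element of $\GG(F)$. We may thus assume $\sigma'=\sigma$ on $\pi$. For
$\gamma\in\Gamma$, the element $\sigma(\gamma)^{-1}\sigma'(\gamma)$ then
centralizes $\sigma(\pi)$, so it is trivial.
\end{proof}

We also need a classical observation of Burnside.

\begin{lemma}\label{Burnside}
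A Zariski dense subsemigroup of $\GG(\CC)$ or $\GG(\Qpa)$ with bounded traces
is bounded.
\end{lemma}

\begin{proof}
It contains a basis $X_1,\dots,X_9$ of the $3\times3$ matrices. The functions
$X\mapsto\tr(XX_i)$ are linear coordinates, and are bounded on the semigroup.
\end{proof}

\section{On profinite multiples}\label{Sec-multiples}
In this section, we prove the local-global principle. We write K-groups
additively.

\begin{lemma}\label{local_global}
Let $R$ be a number ring, $j\in\{1,2\}$, and $\mu\in\Zh^\times$. Let
$x,y_1,\dots,y_s\in K_{2j-1}(R)$, with $x$ of infinite order. Suppose that for
all but finitely many $v$, the equality $\mu x=y_i$ holds in $K_{2j-1}(\F_v)$
for some $i$, which may depend on $v$. Then $\mu=\pm1$, and $\mu x-y_i$ has
finite order for some $i$.
\end{lemma}

\begin{proof}
It suffices to show that some $z_i=\mu x-y_i\in K_{2j-1}(R)\otimes\Zh$ has
finite order. For then a homomorphism $K_{2j-1}(R)\to\Z$ that does not kill
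$x$ gives $\mu a=b$ with integers $a\ne0$ and $b$. Since $\mu$ is a unit at
every prime, $b=\pm a$, and $\mu=\pm1$.

Suppose that every $z_i$ has infinite order. By Theorem \ref{Chern}, so does
its image in $H^1(K;\Zh(j))$, which we represent by a continuous cocycle
$c_i$. Let $\kappa\colon\Gal(\Qa/K)\to\Zh^\times$ be the cyclotomic character.
The restriction of $c_i$ to $\ker\kappa$ is a homomorphism, and we claim that
it is nonzero. Otherwise $c_i$ factors through the abelian image of $\kappa$,
and $c_i(\sigma\tau)=c_i(\tau\sigma)$ reads
\[
(\kappa(\sigma)^j-1)\,c_i(\tau)=(\kappa(\tau)^j-1)\,c_i(\sigma).
\]
So $\kappa(\sigma)^j-1$ kills the class of $c_i$, for every $\sigma$. As
$\kappa$ has open image, we can choose $\sigma$ so that the $\ell$--adic
component of $\kappa(\sigma)$ is $2$ for almost all primes $\ell$, and is never
$\pm1$. Then $\kappa(\sigma)^j-1$ divides a positive integer in $\Zh$, so the
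class has finite order. This contradiction proves the claim.

Since $\Zh$ is torsion-free, the kernel of each $c_i$ in $\ker\kappa$ has
infinite index, hence Haar measure zero. So there are $\sigma\in\ker\kappa$
and $n$ with $c_i(\sigma)\not\equiv0\bmod n$ for all $i$. Modulo $n$, the
tuple $(c_1,\dots,c_s,\kappa)$ is a homomorphism to the finite group
$\Z/n(j)^s\rtimes(\Z/n)^\times$. By Chebotarev's theorem, infinitely many
$v\nmid n$ have a Frobenius element with the same image as $\sigma$. For such
$v$, Frobenius acts trivially on $\Z/n(j)$, so evaluation at Frobenius
identifies $H^1(\F_v;\Z/n(j))$ with $\Z/n(j)$. By naturality for
$K\leftarrow R[1/n]\to\F_v$, the image of $z_i$ in this group is
$c_i(\sigma)\ne0$. Hence no $z_i$ vanishes in $K_{2j-1}(\F_v)$, contrary to the
hypothesis.
\end{proof}

A nonzero algebraic number $\xi$ is a unit at almost all $\iota$. The power
$\iota(\xi)^\mu$ is then defined, as in any profinite group.

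\begin{corollary}\label{powers}
Let $\xi\in\Qa$ be neither zero nor a root of unity, let $W\subset\Qa$ be
finite, and let $\mu\in\Zh^\times$. If $\iota(\xi)^\mu\in\iota(W)$ for almost
all $\iota$, then $\mu=\pm1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{local_global} with $j=1$ to a number ring in which $\xi$ and
the nonzero elements of $W$ are units.
\end{proof}

\section{Profinite matching of periodic trajectories}\label{Sec-match}
In this section, we show that trajectory elements on one side are conjugate,
in the completion, to trajectory elements on the other side. The following
setting is kept for the rest of the paper.

\begin{convention}\label{setting}
Let $\Gamma_A,\Gamma_B\subset\GG(\Qa)$ be uniform lattices in $\GG(\CC)$, and
let $\Psi\colon\widehat\Gamma_A\to\widehat\Gamma_B$ be an isomorphism. It is
continuous \cite{NS}, and we use it to regard both lattices as dense subgroups
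of one profinite group $\widehat\Gamma$.

Choose an open normal subgroup $\widehat\pi$ so small that
$\pi_A=\Gamma_A\cap\widehat\pi$ and $\pi_B=\Gamma_B\cap\widehat\pi$ are the
groups of fibered manifolds $M_A$ and $M_B$. We also require each to lie in
the finite-index subgroup generated by the squares of its lattice. Theorem
\ref{aligned} provides primitive fibered classes with $\phi_B=\mu\phi_A$ on
$\widehat\pi$. Changing the sign of $\phi_B$ if necessary, we assume
$\mu\ne-1$. The common kernel $\widehat\Sigma$ is the completion of both fiber
groups $\Sigma_A$ and $\Sigma_B$. Let $P_A\subset\pi_A$ and $P_B\subset\pi_B$
be as in Lemma \ref{semigroup}.
\end{convention}

\begin{lemma}\label{matching}
Every trajectory element $g\in\pi_A$ is conjugate in $\widehat\pi$ to $h^\mu$,
for some trajectory element $h\in\pi_B$.
\end{lemma}

\begin{proof}
Put $m=\phi_A(g)$ and $x=g^{1/\mu}$, so that $\phi_B(x)=m$. For an open normal
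subgroup $U$ of $\widehat\pi$, put $N=\widehat\Sigma\cap U$. The groups $\pi_A$
and $\pi_B$ act on the closed surfaces
\[
S'_A=\widetilde S_A/(\Sigma_A\cap U),\qquad
S'_B=\widetilde S_B/(\Sigma_B\cap U).
\]
Both $H_1(S'_A;\Zh)$ and $H_1(S'_B;\Zh)$ are the abelianization of $N$, and
both actions on it are by conjugation.

Take $U$ so small that any trajectory element of $\pi_A$ with $\phi_A=m$ that
is congruent to $g$ modulo $U$ is conjugate to $g$ in $\pi_A$. This is possible
by conjugacy separability, since only finitely many classes are involved. A
fixed point of $g$ on $S'_A$ lifts to the fixed point of an element of
$(\Sigma_A\cap U)g$, which is then conjugate to $g$. So all fixed points of
$g$ on $S'_A$ have the same nonzero index, and there is at least one. Hence the
Lefschetz number $2-\tr g_*$ is nonzero, where $g_*$ is the action on
$H_1(S'_A;\Z)$.

Since $\phi_B(x)\in\Z$ and $\widehat\Sigma=\Sigma_BN$, the coset $xN$ contains
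some $h\in\pi_B$. Let $h_*$ be its action on $H_1(S'_B;\Z)$. Over $\Zh$ we
have $g_*=h_*^\mu$. We claim that $\tr g_*=\tr h_*$. This is clear if $\mu=1$.
Otherwise $\mu\ne\pm1$. For each eigenvalue $\xi$ of $h_*$ and each $\iota$,
the number $\iota(\xi)^\mu$ is an eigenvalue of the integer matrix $g_*$. By
Corollary \ref{powers}, every $\xi$ is a root of unity. Then
$\tr g_*=\sum\xi^\mu$ is a Galois conjugate of the integer $\tr h_*=\sum\xi$,
and the claim follows.

By the Lefschetz theorem, $h$ has a fixed point on $S'_B$. After multiplying
$h$ by an element of $\Sigma_B\cap U$, we find a trajectory element of $\pi_B$
in $xN$. Let $C$ be the union of the $\widehat\pi$--conjugacy classes of all
trajectory elements of $\pi_B$ with $\phi_B=m$. There are finitely many such
classes, so $C$ is compact. It meets $xU$ for every sufficiently small $U$.
Therefore $x\in C$.
\end{proof}

We say that $\rho\colon\Gamma_B\to\GG(\Qa)$ is \emph{bounded at $\iota$} if
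$\iota\rho(\Gamma_B)$ is bounded. By finite generation, this holds for almost
all $\iota$. In that case $\iota\rho$ extends to a continuous homomorphism
$\widehat\Gamma\to\GG(L)$, with $L$ finite over $\Q_p$. We denote the
restriction of this extension to $\Gamma_A$ by $\rho^\iota$. The groups
$\rho^\iota(\Gamma_A)$ and $\iota\rho(\Gamma_B)$ have the same $p$--adic
closure, hence the same Zariski closure.

The next lemma recovers the closed case of Hanany's theorem \cite{Hanany}.

\begin{lemma}\label{mu_one}
Under Convention \ref{setting}, $\mu=1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the inclusion of $\Gamma_B$, and let $\iota$ be any embedding at
which it is bounded. A $1$--cocycle on $\pi_A$ or $\pi_B$ with values in $L^3$
lands in a $\widehat\pi$--invariant $\Z_p$--lattice $\Lambda$, by finite
generation. It amounts to a homomorphism to the profinite group
$\Lambda\rtimes\GL(\Lambda)$, so it extends uniquely to a continuous cocycle on
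$\widehat\pi$. Thus
\[
H^1(\pi_A;\rho^\iota)\cong H^1(\pi_B;\iota\rho)=0,
\]
by Theorem \ref{rigidity}(1).

Fix $g$ and $h$ as in Lemma \ref{matching}. The variety $\Hom(\pi_A,\GG)$ over
$\Qa$ has finitely many irreducible components. Let $T\subset\Qa$ be the finite
set of values of $\sigma\mapsto\chi_\sigma(g)$ on those components where this
function is constant. By Theorem \ref{rigidity}(2),
$\chi_{\rho^\iota}(g)\in\iota(T)$. On the other hand, $h$ is loxodromic, so
$\rho(h)$ has eigenvalues $\xi,1,\xi^{-1}$ with $|\xi|>1$. As $g$ is conjugate
to $h^\mu$,
\[
\iota(\xi)^\mu+1+\iota(\xi)^{-\mu}=\chi_{\rho^\iota}(g)\in\iota(T).
\]
Corollary \ref{powers}, with $W=\{w:w+1+w^{-1}\in T\}$, gives $\mu=\pm1$. We
have excluded $-1$.
\end{proof}

\section{Profinite matching of representations}\label{Sec-rep}
In this section, we construct the correspondence of representations and
compare their invariants. By Lemmas \ref{matching} and \ref{mu_one}, every
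element of $P_A$ is conjugate in $\widehat\Gamma$ to an element of $\Gamma_B$.
The setting is symmetric, so this and all later statements also hold with $A$
and $B$ exchanged.

\begin{definition}\label{correspond}
Representations $\rho_A\colon\Gamma_A\to\GG(\Qa)$ and
$\rho_B\colon\Gamma_B\to\GG(\Qa)$ \emph{correspond} if
$\chi_{\rho_A}(g)=\chi_{\rho_B}(h)$ whenever $g\in\Gamma_A$ and $h\in\Gamma_B$
are conjugate in $\widehat\Gamma$.
\end{definition}

\begin{lemma}\label{existence}
Every Zariski dense $\rho_B$ corresponds to some $\rho_A$, which is Zariski
dense and unique up to conjugacy. If $\rho_B$ is bounded at $\iota$, then
$\iota\rho_A$ is conjugate to $\rho_B^\iota$ in $\GG(\Qpa)$. In particular,
$\rho_A$ is then bounded at $\iota$.
\end{lemma}

\begin{proof}
The equations in Definition \ref{correspond}, with $\rho_A$ as the unknown,
define a closed subvariety of $\Hom(\Gamma_A,\GG)$ over $\Qa$. If $\rho_B$ is
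bounded at $\iota$, then $\rho_B^\iota$ is a point of this subvariety over the
extension $\iota\colon\Qa\to\Qpa$. By the Nullstellensatz, it has a point
$\rho_A$ over $\Qa$.

For every such $\iota$, the characters of $\iota\rho_A$ and $\rho_B^\iota$
agree on $P_A$, and $\rho_B^\iota$ is Zariski dense. By Lemma \ref{determined},
the two are conjugate. Hence $\rho_A$ is Zariski dense, and the same lemma
gives its uniqueness.
\end{proof}

\begin{lemma}\label{invariants}
If Zariski dense representations $\rho_A$ and $\rho_B$ correspond, then
$k(\rho_A)=k(\rho_B)$, and $\BB(\rho_A)$ is conjugate to $\BB(\rho_B)$ in
$\Mat(2,\Qa)$.
\end{lemma}

\begin{proof}
Let $\rho$ be either representation and let $\tau\in\Gal(\Qa/\Q)$. If
$\tau\rho$ is conjugate to $\rho$, then $\tau$ acts by a conjugation on the
group generated by $\sq\circ\rho$, so it fixes $k(\rho)$ pointwise. The
converse holds by (\ref{chi_sq}) and Lemma \ref{determined}. Now $\tau\rho_A$
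corresponds to $\tau\rho_B$. By uniqueness, $\tau$ fixes $k(\rho_A)$ pointwise
if and only if it fixes $k(\rho_B)$ pointwise. So the two fields are equal, say
to $k$.

By symmetry and the Skolem--Noether theorem, it remains to show that
$\BB(\rho_A)$ ramifies at each place $w$ of $k$ where $\BB(\rho_B)$ does. At
such a place, $\chi_{\rho_B}$ is bounded, by (\ref{chi_sq}).

Suppose that $w$ is finite, induced by $\iota$. Then $\rho_B$ is bounded at
$\iota$, by Lemma \ref{Burnside}. For either representation $\rho$, the algebra
$\BB(\rho)\otimes_kk_w$ is the $k_w$--subalgebra of $\Mat(2,\Qpa)$ generated by
the image of $\sq\circ\iota\rho$. Being finite-dimensional, it is closed, so it
depends only on the $p$--adic closure of the image of $\iota\rho$. The two
closures are conjugate by Lemma \ref{existence}. Hence the two completed
algebras are isomorphic.

Suppose that $w$ is real, induced by $\tau\colon\Qa\to\CC$. The values of
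$\chi_{\rho_A}$ on $P_A$ are values of $\chi_{\rho_B}$, so the Zariski dense
semigroup $\tau\rho_A(P_A)$ has bounded traces. By Lemma \ref{Burnside}, its
closure is a compact subsemigroup of $\GG(\CC)$, hence a compact group. If
$\BB(\rho_A)$ split at $w$, this group would be conjugate into $\PSL(2,\R)$,
because elements of $P_A$ are products of squares. It would then be abelian,
contradicting Zariski density.
\end{proof}

\section{Profinite invariance of volume}\label{Sec-vol}
In this section, we compare volumes by reducing modulo primes.

\begin{lemma}\label{volume}
If Zariski dense representations $\rho_A$ and $\rho_B$ correspond, then
\[
|\Vol(M_A,\rho_A)|=|\Vol(M_B,\rho_B)|.
\]
\end{lemma}

\begin{proof}
By goodness and Pontryagin duality, $\varprojlim_UH_3(\widehat\pi/U;\Z)$ is a
free $\Zh$--module of rank one, generated by the image of either fundamental
class. So there is $\nu\in\Zh^\times$ such that $[M_A]=\nu[M_B]$ in the
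homology of every finite quotient of $\widehat\pi$.

Choose a number ring $R\subset\Qa$ such that both representations have entries
in $R$, and $\rho_B(\pi_B)$ spans $\Mat(3,R)$. Using (\ref{Hurewicz}), lift
$\rho_{A*}[M_A]$ and $\rho_{B*}[M_B]$ to elements $x_A,x_B\in K_3(R)$.

For any residue field $\F_v$ of $R$, the reduction of $\rho_B|_{\pi_B}$ extends
to an absolutely irreducible representation
$\theta\colon\widehat\pi\to\SL(3,\F_v)$. Apply Lemma \ref{existence} to an
embedding $\iota$ that induces $v$. It shows that $\theta|_{\pi_A}$ and the
reduction of $\rho_A|_{\pi_A}$ have the same character. So they are conjugate
by some $X\in\GL(3,\F_v)$. Stably, this is conjugation by
$\mathrm{diag}(X,\det X^{-1})\in\SL(\F_v)$, which acts trivially on homology.
In $K_3(\F_v)\cong H_3(\SL(\F_v);\Z)$ we therefore have
\[
x_A=\theta_*[M_A]=\nu\,\theta_*[M_B]=\nu\,x_B.
\]

If both volumes vanish, there is nothing to prove. By symmetry we may assume
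$\Vol(M_B,\rho_B)\ne0$. Then $x_B$ has infinite order, by Theorem
\ref{rigidity}(4). Lemma \ref{local_global} with $j=2$ shows that
$x_A=\pm x_B$ modulo torsion, and Theorem \ref{rigidity}(4) gives the assertion.
\end{proof}

\section{Main theorems}\label{Sec-main}
In this section, we state and prove the precise forms of Theorems \ref{rep_EZ}
and \ref{vol_EZ}.

\begin{theorem}\label{main_rep}
Let $\Gamma_A$ and $\Gamma_B$ be uniform lattices in $\PSL(2,\CC)$, for
example, the groups of orientable closed hyperbolic $3$--manifolds. Let
$\Psi\colon\widehat\Gamma_A\to\widehat\Gamma_B$ be an isomorphism. Write
$\mathcal Y_A$ and $\mathcal Y_B$ for their sets of conjugacy classes of
Zariski dense representations in $\PSL(2,\Qa)$.

Then there is a bijection $\mathcal Y_B\to\mathcal Y_A$ determined by the
groups and $\Psi$ alone. If it sends $[\rho_B]$ to $[\rho_A]$, then
$k(\rho_A)=k(\rho_B)$ in $\Qa$, and $\BB(\rho_A)$ is conjugate to $\BB(\rho_B)$
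in $\Mat(2,\Qa)$.
\end{theorem}

\begin{proof}
Definition \ref{correspond} involves only the groups and $\Psi$. It defines a
bijection by Lemma \ref{existence}, applied in both directions. The remaining
assertions are Lemma \ref{invariants}.
\end{proof}

\begin{theorem}\label{main_vol}
Let $\Gamma_A$ and $\Gamma_B$ be uniform lattices in $\PSL(2,\CC)$ with
$\widehat\Gamma_A\cong\widehat\Gamma_B$. Then their covolumes are equal, and
$\Gamma_A$ is arithmetic if and only if $\Gamma_B$ is. After replacing
$\Gamma_A$ by its complex conjugate if necessary, their invariant trace fields
coincide in $\CC$, and their invariant quaternion algebras are conjugate in
$\Mat(2,\CC)$.
\end{theorem}

\begin{proof}
Conjugate the lattices into $\GG(\Qa)$ and adopt Convention \ref{setting}. Let
$\rho_B$ be the inclusion of $\Gamma_B$, and let $\rho_A$ correspond to it. By
Lemma \ref{volume} and Theorem \ref{rigidity}(3),
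\[
\Vol(M_B)=|\Vol(M_A,\rho_A)|\le\Vol(M_A).
\]
By symmetry, equality holds. Since $[\Gamma_A:\pi_A]=[\Gamma_B:\pi_B]$, the
covolumes agree. Equality also shows that $\rho_A$ is conjugate on $\pi_A$ to
the inclusion or to its complex conjugate. By Lemma \ref{determined}, the same
is true on $\Gamma_A$. After the permitted replacement, we may take $\rho_A$ to
be the inclusion. Lemma \ref{invariants} now identifies the fields and the
algebras.

It remains to compare integrality of traces, the last condition in the
arithmeticity criterion. A lattice has integral traces if and only if its
inclusion is bounded at every $\iota$. Indeed, elements of a bounded group have
unit eigenvalues, and the converse is Lemma \ref{Burnside}. By Lemma
\ref{existence}, this condition holds for $\rho_A$ exactly when it holds for
$\rho_B$.
\end{proof}

\end{document}
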